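# Exact lepton-angle dependence in NNLOPS predictions for off-shell $W^+W^-$ production

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the dependence of $pp\to e^-\bar\nu_e\,\mu^+\nu_\mu+X$ on the four lepton decay angles to all orders in QCD, including the single-resonant diagrams. At lowest electroweak order the cross section is a linear combination of 209 explicit functions, and no smaller set covers a general production mechanism. This basis replaces the 81-term Collins–Soper expansion used to match next-to-next-to-leading order (NNLO) predictions to parton showers (NNLOPS). It gives a reweighting formula that is exact in all nine Born variables. It also defines a projection that can be applied to any generator, including MiNNLO$_{\rm PS}$ and GENEVA. The projection preserves the perturbative accuracy and enforces the exact angular structure at all orders. It strictly reduces the $L^2$ distance of the angular distribution from the all-order result, unless the generator already has that structure. All results are analytic.

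## 1 Introduction

The production of $W^+W^-$ pairs at the LHC tests the triple gauge couplings and is an irreducible background to $H\to W^+W^-$. Analyses of the leptonic channel cut on the leptons and veto jets. They therefore need simulations that describe both QCD radiation and its correlation with the lepton angles.

The NNLO QCD corrections are known for on-shell [2] and off-shell [3] $W$ bosons, and have been combined with electroweak (EW) corrections [4]. Re, Wiesemann and Zanderighi [1] first matched them to a parton shower. Following Ref. [5], they reweighted MiNLO events [6,7] in the nine-dimensional Born phase space, with two approximations. They took the $K$ factor to be independent of the $W$ masses, and they expanded the angular dependence in 81 products of Collins–Soper harmonics [8]. As they point out, this expansion strictly applies only to double-resonant diagrams.

Later generators based on MiNNLO$_{\rm PS}$ [9,10] and GENEVA [11] avoid the reweighting. More recently, Ref. [12] proposed imposing a truncated set of fixed-order moments on an event sample. None of these methods guarantees the lepton-angle dependence beyond the order to which it is matched.

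In Drell–Yan production, nine angular functions suffice at every order in QCD [8], and any leptonic measurement can be projected onto them [13]. Diboson studies use the 81-term product expansion [14,15], and Ref. [14] examined its breaking by off-shell effects numerically. The single-resonant amplitudes have long been known [16], as have their angular integrals in $e^+e^-$ collisions [17]. We are not aware of an exact angular basis for the full off-shell process.

In this paper we construct that basis and prove that it has 209 elements. We use it to remove both approximations of Ref. [1]. We then show how it adds to any existing NNLOPS generator a property that holds to all orders in $\alpha_s$. The formal order of generic observables remains NNLO, and we present no numerical implementation.

Section 2 contains the amplitude (Sec. 2.1), the basis (Sec. 2.2), the matching (Sec. 2.3), its implementation (Sec. 2.4) and analytic checks (Sec. 2.5). Section 3 gives the consequences for existing predictions, and Sec. 4 is a summary.

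## 2 Description of the calculation

We consider

$$pp\to (e^-\bar\nu_e)(q_1)+(\nu_\mu\mu^+)(q_2)+X \tag{1}$$

with massless leptons, at lowest order in the EW coupling. Photon radiation and photon-induced channels are thus excluded. We write $Q=q_1+q_2$, $m_{WW}^2=Q^2$, $m_a^2=q_a^2$ and

$$c_a=\frac1{m_a^2-m_W^2+im_W\Gamma_W},\qquad \Gamma_W>0 .$$

We work in the rest frame of $Q$, with $q_1$ along the positive 3-axis, and set $m_{WW}=1$. Let $(\theta_a,\phi_a)$ be the direction of the fermion ($e^-$ or $\nu_\mu$) after a boost along this axis to the rest frame of $q_a$. Azimuths are measured from the plane containing one beam. We define

$$z=e^{i\phi_1}\tan\frac{\theta_1}2,\quad w=e^{i\phi_2}\tan\frac{\theta_2}2,\quad N_1^{-2}=1+|z|^2,\quad N_2^{-2}=1+|w|^2,$$

$$u_a=\sqrt{q_a^0+q_a^3},\qquad v_a=\sqrt{q_a^0-q_a^3},\qquad r_a=u_a/v_a .$$

Then $u_1^2+u_2^2=v_1^2+v_2^2=1$ and $r_1>1>r_2>0$. The $u_a$ and $v_a$ depend only on the three masses $m_1,m_2,m_{WW}$.

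The four angles are denoted by $\Omega$, with the uniform measure normalized to $\int d\Omega=1$. We call $x=(q_1,q_2,X)$ the hadronic configuration. The phase-space measure factorizes as $dx\,d\Omega$.

### 2.1 Single-resonant contributions to $W^+W^-$ production

Introduce

$$K(\xi,\zeta)=\frac{n(\xi,\zeta)}{1+\xi\bar\xi},\qquad n(\xi,\zeta)=(\zeta-\xi)(1+\zeta\bar\xi),$$

and, for a polynomial $P$ of degree at most two,

$$\begin{aligned}
S^\nu[P]&=c_2v_1^4\,K(r_2z,r_1w)\,P(r_1z)+c_1u_2^4\,K(w/r_1,z/r_2)\,P(w/r_2),\\
S^\ell[P]&=c_2u_1^4\,K(z/r_2,w/r_1)\,P(z/r_1)+c_1v_2^4\,K(r_1w,r_2z)\,P(r_2w).
\end{aligned}\tag{2}$$

Let $F_A$, $A=1,\dots,15$, be the functions

$$N_1^2N_2^2\times\big\{z^jw^k,\ \ S^\nu[\xi^j],\ \ S^\ell[\xi^j]\big\},\qquad j,k=0,1,2. \tag{3}$$

We now show that, **at every order in QCD,**

$$d\sigma=\sum_{A,B=1}^{15}\rho_{AB}(x)\,F_A(\Omega)\,\bar F_B(\Omega)\;dx\,d\Omega, \tag{4}$$

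where the Hermitian matrix $\rho$ does not depend on $\Omega$.

The amplitude is of fourth order in the EW coupling, which allows two classes of diagrams.

In the first class each lepton line has one vertex. The sum of these diagrams is $T_{\mu\nu}(x)J_1^\mu J_2^\nu$, where $J_a$ are the left-handed lepton currents. It includes $s$-channel $\gamma$, $Z$ and Higgs exchange and all quark loops.

In the second class a neutral boson of momentum $Q$ attaches to one lepton line, and a $W$ connects that line to the other. There are four such lepton chains. After summing over $\gamma$ and $Z$, the QCD part enters through a vector $V_\nu(x)$ if the boson couples to a neutrino, and through $V_\ell(x)$ if it couples to a charged lepton.

All QCD corrections are contained in $T$, $V_\nu$ and $V_\ell$. The lepton chains are finite and can be evaluated in four dimensions.

We represent a four-vector by the matrix

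$$p=\begin{pmatrix}p^0+p^3&p^1+ip^2\\p^1-ip^2&p^0-p^3\end{pmatrix}$$

and write $\hat p$ for its adjugate. In this notation $Q=1$ and $q_a={\rm diag}(u_a^2,v_a^2)$. The fermion and antifermion of pair 1 have momenta $\lambda_1\lambda_1^\dagger$ and $\mu_1\mu_1^\dagger$, where

$$\lambda_1=N_1\,(u_1,\;v_1\bar z)^T,\qquad \mu_1=N_1\,(-u_1z,\;v_1)^T .$$

Pair 2 follows from $1\to2$ and $z\to w$. The current is $J_1=2\mu_1\lambda_1^\dagger$, whose entries are $N_1^2$ times polynomials of degree at most two in $z$. Any expression bilinear in $J_1$ and $J_2$ is therefore a combination of the first nine functions in Eq. (3). We write $\simeq$ for equality up to such terms.

Apart from a common coupling and the propagator $c_2$, the two chains with the neutral boson on line 1 are

$$L=\frac{\lambda_1^\dagger\hat J_2\,(1-\mu_1\mu_1^\dagger)\,\hat V\mu_1}{1-\mu_1^\dagger\mu_1},\qquad
L'=-\frac{\lambda_1^\dagger\hat V\,(1-\lambda_1\lambda_1^\dagger)\,\hat J_2\,\mu_1}{1-\lambda_1^\dagger\lambda_1}. \tag{5}$$

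For a spinor $\chi=(\chi_1,\chi_2)^T$ set $\tilde\chi=(-\bar\chi_2,\bar\chi_1)^T$. Then

$$1-\chi\chi^\dagger=(1-\chi^\dagger\chi)+\tilde\chi\tilde\chi^\dagger,\qquad \hat J_2=2\tilde\lambda_2\tilde\mu_2^\dagger,\qquad \tilde{\tilde\chi}=-\chi .$$

The first term in the first identity cancels the propagator in Eq. (5) and leaves an expression bilinear in the currents. With the quadratic form $\pi(\chi)=\tilde\chi^\dagger\hat V\chi$, the remainder is

$$L\simeq\frac{2(\lambda_1^\dagger\tilde\lambda_2)(\tilde\mu_2^\dagger\tilde\mu_1)\,\pi(\mu_1)}{1-\mu_1^\dagger\mu_1},\qquad
L'\simeq\frac{2(\tilde\lambda_1^\dagger\tilde\lambda_2)(\tilde\mu_2^\dagger\mu_1)\,\pi(\tilde\lambda_1)}{1-\lambda_1^\dagger\lambda_1}.$$

Define $P(\xi)=\pi\big((-\xi,1)^T\big)$. The factors are

$$\begin{aligned}
\lambda_1^\dagger\tilde\lambda_2&=-N_1N_2v_1v_2\,(r_1w-r_2z), &\tilde\mu_2^\dagger\mu_1&=-N_1N_2u_1u_2\,(w/r_1-z/r_2),\\
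\tilde\mu_2^\dagger\tilde\mu_1&=N_1N_2v_1v_2\,(1+r_1r_2w\bar z), &\tilde\lambda_1^\dagger\tilde\lambda_2&=N_1N_2u_1u_2\,\big(1+w\bar z/(r_1r_2)\big),\\
\pi(\mu_1)&=N_1^2v_1^2\,P(r_1z), &\pi(\tilde\lambda_1)&=N_1^2u_1^2\,P(z/r_1),\\
1-\mu_1^\dagger\mu_1&=N_1^2v_2^2\,(1+r_2^2z\bar z), &1-\lambda_1^\dagger\lambda_1&=N_1^2u_2^2\,(1+z\bar z/r_2^2).
\end{aligned}$$

Hence

$$\begin{aligned}
L&\simeq-2N_1^2N_2^2\,v_1^4\,K(r_2z,r_1w)\,P(r_1z),\\
L'&\simeq-2N_1^2N_2^2\,u_1^4\,K(z/r_2,w/r_1)\,P(z/r_1).
\end{aligned}\tag{6}$$

The chains on line 2 follow from $1\leftrightarrow2$ and $z\leftrightarrow w$. The neutrino coupling occurs in $L$ on line 1 and in $L'$ on line 2, and these two chains sum to $S^\nu$. The other two sum to $S^\ell$.

The amplitude is thus a combination of the $F_A$ with coefficients that depend only on $x$. Squaring it and summing over the hadronic states gives Eq. (4). Renormalization, collinear factorization and truncation in $\alpha_s$ act only on $\rho$.

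### 2.2 Angular basis

Let $\mathcal A$ be the space of real functions $\sum\rho_{AB}F_A\bar F_B$ obtained from all Hermitian $\rho$. It depends only on the three masses. **Its dimension is**

$$\dim\mathcal A=209\qquad\text{if}\quad {\rm Im}\,(c_1\bar c_2)^2\neq0. \tag{7}$$

The condition fails only for $m_1=m_2$ or for $(m_1^2-m_W^2)(m_2^2-m_W^2)=-m_W^2\Gamma_W^2$. On this set of measure zero Eq. (4) still holds, and the dimension is at most 209.

To prove Eq. (7) we find all complex linear relations among the 225 products $F_A\bar F_B$. We drop the common factor $N_1^4N_2^4$. A relation is then a rational identity, in which $z,\bar z,w,\bar w$ may be treated as independent. The four denominators

$$D_1^\nu=1+r_2^2z\bar z,\quad D_2^\nu=1+w\bar w/r_1^2,\quad D_1^\ell=1+z\bar z/r_2^2,\quad D_2^\ell=1+r_1^2w\bar w$$

are distinct. We take residues in $\bar z$ and $\bar w$, using

$$n(\xi,\zeta)=-\frac{(\zeta-\xi)^2}{\xi},\qquad \bar n(\xi,\zeta)=\frac{(1+\xi\bar\zeta)^2}{\xi}\qquad\text{at}\quad \bar\xi=-1/\xi . \tag{8}$$

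**Step 1: the terms $S^\nu\bar S^\nu$ and $S^\ell\bar S^\ell$.** Let $C_{jk}$ be the coefficient of $S^\nu[\xi^j]\,\overline{S^\nu[\xi^k]}$ in a relation, and set $C(s,t)=\sum C_{jk}s^jt^k$. Only these terms have a double residue at $D_1^\nu=D_2^\nu=0$. By Eq. (8), its vanishing means

$$p\,\Big(w-\frac{r_2}{r_1}z\Big)^2(w-r_1r_2^3z)^2+p'\,\Big(w-\frac{r_1}{r_2}z\Big)^2(w-r_1^3r_2z)^2=0 .$$

Here, up to non-zero constants,

$$p=w^2\,C\Big(r_1z,-\frac{r_1^2}{r_2w}\Big),\qquad p'=z^2\,C\Big(\frac{w}{r_2},-\frac{r_1}{r_2^2z}\Big).$$

Both are polynomials of degree at most two in $w$. Since $r_1>1>r_2$, the two quartics have no common root for $z\ne0$. The second quartic must therefore divide $p$, so $p=0$ and $C=0$.

The exchange $u_a\leftrightarrow v_a$ maps $S^\nu$ to $S^\ell$, and the same argument excludes $S^\ell\bar S^\ell$.

**Step 2: the mixed terms.** Let $C$ and $C'$ now encode the coefficients of $S^\nu\bar S^\ell$ and $S^\ell\bar S^\nu$. With $r=r_1/r_2$, define

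$$U=W^2\,C\Big(rZ,-\frac1{rW}\Big),\qquad U'=Z^2\,C'\Big(\frac Wr,-\frac rZ\Big).$$

At $D_1^\nu=D_2^\ell=0$ set $(Z,W)=(r_2z,r_1w)$. At $D_2^\nu=D_1^\ell=0$ set $(Z,W)=(w/r_1,z/r_2)$. After removing a common factor $(W-Z)^4/(ZW)^3$, the two double residues give

$$c_2\bar c_1\,U+c_1\bar c_2\,U'=0,\qquad c_1\bar c_2\,U+c_2\bar c_1\,U'=0 .$$

The determinant is non-zero by the condition in Eq. (7). Hence $C=C'=0$.

**Step 3: the interference terms.** The terms linear in $S^\nu$ or its conjugate have the form $S^\nu[G]+\bar S^\nu[G']$. Here $G(\xi;\bar z,\bar w)$ and $G'(\bar\xi;z,w)$ have degree at most two in each argument. No other remaining term has poles at $D_1^\nu$ or $D_2^\nu$.

Write $n_1=n(r_2z,r_1w)$ and $n_2=n(w/r_1,z/r_2)$. The residue at $D_1^\nu=0$ gives

$$c_2\,n_1\,G(r_1z;\bar z,\bar w)+\bar c_2\,\bar n_1\,G'(r_1\bar z;z,w)=0 .$$

The ratio $G/\bar n_1$ does not depend on $w$, and $G'/n_1$ does not depend on $\bar w$. They are proportional, so both depend on $z$ alone. The same reasoning applies at $D_2^\nu=0$. Thus, for $a=1,2$,

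$$G=f_a\bar n_a,\qquad G'=f_a'n_a\qquad\text{on}\quad D_a^\nu=0,$$

where $f_1,f_1'$ are functions of $z$, and $f_2,f_2'$ are functions of $w$. They satisfy

$$c_2f_1+\bar c_2f_1'=0,\qquad c_1f_2+\bar c_1f_2'=0. \tag{9}$$

Now take $D_1^\nu=D_2^\nu=0$ and $w=r_1r_2z$. On this curve $r_1z=w/r_2$ and $r_1\bar z=\bar w/r_2$, so the two restrictions of $G$ coincide, as do those of $G'$. Equation (8) gives

$$\frac{n_1}{n_2}=\frac{\bar n_1}{\bar n_2}=\frac{(r_1^2-1)^2}{(r_2^{-2}-1)^2}\equiv\gamma>0 .$$

Therefore $f_2=\gamma f_1$ and $f_2'=\gamma f_1'$. Since $c_1\bar c_2$ is not real, Eq. (9) forces all four functions to vanish.

It follows that $G$ vanishes at $\xi\bar z=-r_1/r_2^2$ and at $\xi\bar w=-r_1^2/r_2$. Given its degrees, it is a linear combination of

$$\Big(1+\frac{r_2^2}{r_1}\xi\bar z\Big)\Big(1+\frac{r_2}{r_1^2}\xi\bar w\Big)\,\bar z^k\bar w^l,\qquad k,l=0,1. \tag{10}$$

Conversely, inserting Eq. (10) in Eq. (2) cancels both denominators. The result is a polynomial of degree at most two in each of $z,\bar z,w,\bar w$. It is thus a unique combination of the 81 independent monomials $z^jw^k\bar z^{j'}\bar w^{k'}$.

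This gives exactly four relations from $G$, four from $G'$, and eight more from $S^\ell$. The dimension is $225-16=209$, which proves Eq. (7).

The relations eliminate $S^f[\xi^2]\,\bar z^k\bar w^l$ with $k,l\in\{1,2\}$ and $f=\nu,\ell$, together with the conjugates. The remaining products form a basis:

| Products, multiplied by $N_1^4N_2^4$ | Number |
|---|---|
| $z^jw^k\bar z^{j'}\bar w^{k'}$ | 81 |
| $S^f[\xi^j]\,\bar z^k\bar w^l$ and conjugates, without the eliminated terms | 92 |
| $S^f[\xi^j]\,\overline{S^{f'}[\xi^k]}$ | 36 |

The first row spans the products of spherical harmonics of degree at most two. In particular, $1\in\mathcal A$.

Positive matrices span all Hermitian matrices, so no smaller space describes arbitrary $T$, $V_\nu$ and $V_\ell$. A specific production mechanism may obey further relations.

### 2.3 NNLOPS method

Let $e_I$ be a real orthonormal basis of $\mathcal A$. The orthogonal projection $\Pi$ onto $\mathcal A$ has the kernel

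$$\Pi(\Omega,\Omega')=\sum_Ie_I(\Omega)\,e_I(\Omega').$$

It acts on an observable $O(x,\Omega)$ at fixed $x$. It preserves infrared safety, because it depends on $x$ only through the three masses.

Let $\sigma[O]$ be the QCD prediction, either complete or truncated at any order. Equation (4) implies

$$\sigma[O]=\sigma[\Pi O]. \tag{11}$$

For a generator with prediction $\sigma_G[O]$, we define the **projected prediction**

$$\sigma_G^\Pi[O]=\sigma_G[\Pi O]. \tag{12}$$

We next promote a generator to N$^k$LO accuracy, with $k=2$ for NNLOPS. The nine Born variables are $(Y,\Omega)$, where

$$Y=(m_1,\,m_2,\,m_{WW},\,y_{WW},\,\Theta)$$

and $\Theta$ is the Collins–Soper polar angle of $q_1$ in the rest frame of $Q$. Let $\sigma_k(Y,\Omega)$ and $g(Y,\Omega)$ be the distributions at N$^k$LO and in the generator. We require the usual properties of the input:

1. It has $g=\sigma_k+\mathcal O(\alpha_s^k)$.
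2. It has $\sigma_G[O]=\sigma_k[O]+\mathcal O(\alpha_s^{k+1})$ for infrared-safe observables that vanish on Born kinematics.

For $k=2$ these are the inclusive and one-jet NLO accuracies of MiNLO [6,7], on which Refs. [1,5] also rely.

Let $h(x)$ be a damping function that equals one on Born kinematics, as in Ref. [5]. Let $g_h(Y)>0$ be the generator's distribution weighted by $h$ and integrated over $\Omega$. Our matched prediction is

$$\sigma_{\rm match}[O]=\sigma_G\Big[\Pi O+h(x)\int d\Omega'\,\Delta(Y,\Omega')\,O(x,\Omega')\Big],\qquad
\Delta=\frac{\sigma_k-\Pi g}{g_h}. \tag{13}$$

By Eq. (4), $\Delta$ lies in $\mathcal A$. It is therefore fixed by 209 moments at each $Y$, whatever the order $k$. For the same reason, Eq. (13) has the form (4) at each hadronic configuration.

**Equation (13) reproduces the Born distribution exactly.** For an observable $O(Y,\Omega)$, the first term is $\int(\Pi g)\,O$ and the second is $\int(\sigma_k-\Pi g)\,O$. Hence

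$$\frac{d\sigma_{\rm match}}{dY\,d\Omega}=\sigma_k(Y,\Omega). \tag{14}$$

**It is also N$^k$LO accurate for general infrared-safe observables.** The argument adapts that of Ref. [5]. We take $O$ to be invariant under rotations about the beam, and write $O=O_B+O_R$. Here $O_B(Y,\Omega)$ is the value of $O$ on the Born configuration with the same $(Y,\Omega)$, as in the projection-to-Born method [18].

The contribution of $O_B$ is exact by Eq. (14). Both $O_R$ and $\Pi O_R$ vanish on Born kinematics. Property 2 and Eq. (11) then give

$$\sigma_G[\Pi O_R]=\sigma_k[O_R]+\mathcal O(\alpha_s^{k+1}).$$

Property 1 gives $\Delta=\Pi(\sigma_k-g)/g_h=\mathcal O(\alpha_s^k)$. In the second term of Eq. (13), $\Delta$ multiplies $hO_R$, whose cross section starts at $\mathcal O(\alpha_s)$. That term is thus $\mathcal O(\alpha_s^{k+1})$, and

$$\sigma_{\rm match}[O]=\sigma_k[O]+\mathcal O(\alpha_s^{k+1}).$$

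No double-resonant approximation and no assumption about the mass dependence has been used.

### 2.4 Practical implementation

The $e_I$ follow by orthonormalizing the real and imaginary parts of the basis in Sec. 2.2. Each basis function is a sum of products of a function of $(z,\bar z)$ and a function of $(w,\bar w)$. After the azimuthal integrations, the Gram matrix requires only one-dimensional integrals of rational functions.

The kernel stays bounded near the exceptional set of Eq. (7). To see this, embed $\mathcal A$ in the space of polynomials of a fixed degree in the two lepton directions, divided by the squares of the four lepton-propagator denominators. This larger space has constant dimension. Its kernel is continuous in the masses, and its diagonal bounds $\Pi(\Omega,\Omega)$.

An event $(x,\Omega_e)$ of weight $\omega$ is replaced by the same $x$ with the angular weight

$$\omega\,\big[\Pi(\Omega,\Omega_e)+h(x)\,\Delta(Y,\Omega)\big]. \tag{15}$$

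The second term is omitted for Eq. (12). The replacement can be made after the QCD shower and hadronization.

The weight (15) is signed, and $\Omega$ should be integrated over or sampled many times per event. This suits histogrammed predictions better than detector simulation. Some generators can return the weight $\omega(\Omega)$ of a fixed hadronic event for all angles. The projection is then simply $\omega\to\Pi\omega$, which preserves the mean weight and cannot increase its variance under uniform sampling of $\Omega$.

In practice $Y$ must be divided into cells. We then replace $\Delta$ by its orthogonal projection $\Pi_c\Delta$, in $L^2(g_h\,dY\,d\Omega)$, onto the functions $F_A\bar F_B$ restricted to single cells. This needs only Monte Carlo moments of those functions. For a Born-level observable the resulting error is $\langle(\Pi_c-1)\Delta,\Pi O\rangle$, so

$$|\text{error}|\le\|(1-\Pi_c)\Delta\|\;\|(1-\Pi_c)\Pi O\| .$$

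For square-integrable $\Delta$ and $O$, both factors tend to zero as the cells shrink. The price of exactness is that the moments are five-fold differential, whereas those of Ref. [1] are three-fold differential.

### 2.5 Validation

We give three analytic checks.

First, for $V\propto Q$ we have $\pi(\chi)\propto\tilde\chi^\dagger\chi=0$. All poles disappear, and Eq. (5) reduces to $L=-L'\propto J_1\cdot J_2$, as the Ward identity requires.

Second, at $z=0$ the propagator matrices in Eq. (5) are diagonal. Direct multiplication gives

$$\begin{aligned}
L&=\lambda_1^\dagger\hat J_2\hat V\mu_1+2N_2^2u_1v_1^3\,w\,\hat V_{12},\\
L'&=-\lambda_1^\dagger\hat V\hat J_2\mu_1+2N_2^2u_1^3v_1\,w\,\hat V_{12}.
\end{aligned}$$

Since $P(0)=-\hat V_{12}$ and $K(0,\zeta)=\zeta$, this confirms the signs and normalizations in Eq. (6).

Third, setting $V_\nu=V_\ell=0$ leaves the 81 functions of Ref. [1]. At Born level their decay axes differ from ours by a rotation in each rest frame, which leaves the space of these functions unchanged.

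## 3 Results

### 3.1 Validity of the Collins–Soper expansion

**No finite expansion in spherical harmonics describes the off-shell cross section.** A finite sum of harmonics has poles only at $1+z\bar z=0$ or $1+w\bar w=0$. Its double residue at $D_1^\nu=D_2^\nu=0$ therefore vanishes. By Step 1 of Sec. 2.2, this requires the $S^\nu\bar S^\nu$ block of $\rho$ to vanish. That block is the Drell–Yan tensor for neutrino-pair production, which is non-zero already at leading order.

Adding finitely many harmonics to the formula of Ref. [1], or refining its bins, thus cannot make it exact. The 128 functions in the last two rows of the table complete the angular expansion.

### 3.2 Impact on existing generators

Equation (12) needs no fixed-order input and applies directly to the generators of Refs. [10,11]. It has four properties.

**1. Observables that do not depend on $\Omega$ are unchanged.** This follows from $\Pi1=1$. Examples without lepton cuts are the jet-veto efficiency, the $p_{T,WW}$ spectrum and the $W$ charge asymmetry of Ref. [1].

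**2. The accuracy is preserved.** Equations (11) and (12) give

$$\sigma_G^\Pi[O]-\sigma[O]=\sigma_G[\Pi O]-\sigma[\Pi O].$$

Any accuracy that the generator has for arbitrary leptonic weights therefore carries over. For instance, if $O$ is a jet veto times lepton cuts, then $\Pi O$ is the same veto times another leptonic weight.

**3. The distance to the all-order result cannot increase.** Fix the three masses and impose any selection on $x$. Let $f_G(\Omega)$ and $f(\Omega)$ be the generated and the exact distributions. Since $f\in\mathcal A$, the functions $\Pi f_G-f$ and $(1-\Pi)f_G$ are orthogonal. In $L^2(d\Omega)$ this gives

$$\|\Pi f_G-f\|^2=\|f_G-f\|^2-\|(1-\Pi)f_G\|^2. \tag{16}$$

The improvement is strict unless $f_G\in\mathcal A$. Its size can be computed from the generator alone, without knowing $f$. The same identity holds if $f$ is the N$^3$LO or any higher-order prediction. Moreover, every moment orthogonal to $\mathcal A$ now vanishes exactly, as it does in QCD.

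**4. Narrow angular bins have bounded relative variance.** Take unit-weight events whose normalized angular density, at fixed masses, is at most $f_{\max}$. Let $B$ be an angular bin of measure $\varepsilon$. By the Cauchy–Schwarz inequality,

$$\big\langle(\Pi1_B)^2\big\rangle\le f_{\max}\sum_I\Big(\int_Be_I\,d\Omega\Big)^2\le f_{\max}\,\varepsilon\int_B\Pi(\Omega,\Omega)\,d\Omega=\mathcal O(\varepsilon^2).$$

An ordinary histogram has $\langle1_B^2\rangle=\mathcal O(\varepsilon)$, so its relative variance diverges as $1/\varepsilon$. Such gains are familiar from orthogonal-series estimators [19]. Here Eq. (11) guarantees that the truncation discards no physical contribution.

The MiNNLO$_{\rm PS}$ construction does not enforce $f_G\in\mathcal A$. Its Sudakov exponent contains the term $2\pi\beta_0H^{(1)}$ [10], where $H^{(1)}$ is a ratio of one-loop and Born cross sections. By Eq. (4), $H^{(1)}$ is a rational function of $z,\bar z,w,\bar w$. At fixed $x$ the weight $\bar B$ is therefore a sum over flavours $i$ of terms $R_i\exp(-\tau H_i^{(1)})$, with $R_i$ rational and $\tau$ independent of $\Omega$.

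Exponentials of rational functions that differ by more than constants are linearly independent over the rational functions. Hence $\bar B\notin\mathcal A$ for $\tau\neq0$, unless the $H_i^{(1)}$ are independent of the angles or their prefactors cancel identically. This argument concerns $\bar B$ only. We have not evaluated the last term of Eq. (16) for a showered sample.

### 3.3 Azimuthal moments

Let $\Delta\phi=\phi_1-\phi_2$ be the angle between the two decay planes. In Eq. (2), a term with a pole in $z$ has Fourier modes $-1,\dots,3$ in $\phi_1$ and $0,1,2$ in $\phi_2$. The roles are reversed for a pole in $w$. The polynomial terms have modes $0,1,2$ in both angles. Forming the products in Eq. (4), we obtain

$$\langle e^{in\Delta\phi}\rangle=0\qquad\text{for integer } |n|\ge4. \tag{17}$$

This holds to all orders in QCD and for any cuts on $x$, including a jet veto, provided no cut is placed on the individual leptons. It gives a simple test of a generator, and the projected prediction satisfies it exactly.

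The mode $n=3$ can arise only from the product of two single-resonant terms, one from each lepton line. It is absent from the 81-term expansion. At every order it is fixed by the neutral-current Drell–Yan tensor, without any diboson amplitude. The same is true of all 36 coefficients in the last row of the table.

## 4 Summary

We have shown that the lepton-angle dependence of off-shell $W^+W^-$ production lies in an explicit 209-dimensional space, to all orders in QCD and at lowest EW order. The matching formula (13) uses this space to remove both the double-resonant and the flat-mass approximation of Ref. [1]. It applies at any order for which its inputs exist.

The projection (12) also improves the generators that have superseded Ref. [1]. It keeps their accuracy and removes the entire component of their error that lies outside this space, as quantified by Eq. (16).

The 209 coefficients themselves remain only as accurate as the input, and the projected weights are signed. The numerical size of the improvement remains to be determined. It is likely to be small near the double resonance, where Ref. [14] found small off-shell effects in the related $ZZ$ and $WZ$ processes.
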